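\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Stable singularity formation without symmetry in asymptotically safe cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Future singularities in asymptotically safe cosmology have so far been obtained as exactly homogeneous and isotropic solutions. We prove that they also form from open sets of initial data with no symmetry. We use the equation of state $p=-\rho-f(\rho)$ and a cutoff which relaxes to the local Hubble rate, so that $k^2=\epsilon H^2$ holds exactly on the flat FLRW background. Let $\Omega=\epsilon\lambda_*/3$. For $f\simeq A\rho^\alpha$ with $A>0$, any trajectory approaching the ultraviolet fixed point, and relaxation faster than an explicit bound, the Type I and Type III singularities are nonlinearly stable whenever $\alpha(1-2\Omega)<1-\Omega$. If this inequality is reversed, the linearized equations are ill posed for every relaxation rate. For the Type II singularities of $f=C(\rho_0-\rho)^{-\gamma}$ with $C>0$ and $\gamma>1$, the corresponding condition in the fixed point regime is $\Omega>1/2$. The same thresholds govern linear scalar perturbations when the cutoff follows the Hubble rate instantaneously. In general relativity all these fluids are ill posed, so the stability comes from the running of the couplings.
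\end{abstract}

\section{Introduction}

The accelerated expansion of the universe leaves open the possibility that dark energy drives the curvature to infinity in a finite time. Quantum gravity would then matter in the far future. In asymptotically safe cosmology its effects are modelled by letting Newton's constant and the cosmological constant run with a scale $k$ \cite{RS,BS}, which is often taken proportional to the Hubble rate \cite{BR}.

Future singularities are usually sorted into four classes \cite{NOT}; see \cite{Haro,Trev} for reviews.
\begin{itemize}
\item Type I (big rip): the scale factor, density and pressure all diverge.
\item Type II (sudden): the pressure diverges at finite density and scale factor.
\item Type III (big freeze): the density and pressure diverge at finite scale factor.
\item Type IV: only higher derivatives of the Hubble rate diverge.
\end{itemize}
Trivedi and Khlopov \cite{TK} brought this classification to asymptotically safe cosmology. They studied flat FLRW universes at the fixed point, with $k^2=\epsilon H^2$ and $p=-\rho-f(\rho)$, and identified the special exponents $\alpha=3/4$ and $\alpha=1$ for $f=A\rho^\alpha$.

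An FLRW calculation does not show that a singularity forms in a slightly inhomogeneous universe, and there is a specific reason for doubt. The phantom fluids in question have $dp/d\rho<0$, so in general relativity their short waves grow arbitrarily fast. Earlier work on inhomogeneous future singularities includes the linear mode analysis of Barrow and Lip \cite{BL}, gradient and formal series expansions \cite{Gio,BCT}, and silent universe models in which large shear prevents a big rip \cite{SBW}. For running couplings, linear perturbations were studied in \cite{BRpert,FSS,BRS}. We know of no nonlinear stability theorem for future singularities in asymptotically safe cosmology.

Here we prove such a theorem for Types I, II and III (Theorems 1 and 2), and show that the conditions it places on the running are sharp (Theorem 3). The couplings need not sit exactly at the fixed point. We also find that the Type IV singularities reported in \cite{TK} disappear when the continuity equation is corrected.

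Several ingredients are borrowed. The use of the fluid expansion as a covariant Hubble rate in a running coupling appears in \cite{FSS}. The damping of dark energy perturbations by bulk viscosity appears in \cite{GL}. Our relaxation law is of Israel--Stewart type \cite{IS,BDN}. The frame equations follow the approach of \cite{Fr,EvE}, and the interpolation between decaying low norms and growing high norms is adapted from work on the big bang \cite{FRS}.

Section 2 sets up the model. Section 3 proves stable singularity formation for two forms of $f$. Section 4 treats the obstructions to stability, and Section 5 concludes.

\section{Asymptotically safe cosmology with a local Hubble cutoff}

The improved field equations for a fluid with unit velocity $u$ are
\begin{equation}\label{ein}
\mathrm{Ric}-\tfrac12Rg+\Lambda_kg=8\pi G_k\big[(\rho+p)\,u\otimes u+pg\big],\qquad p=-\rho-f(\rho).
\end{equation}
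We write $k^2=\epsilon h^2$, so that $G$ and $\Lambda$ are functions of a scalar $h$. Then \eqref{ein} is Einstein's equation for an effective perfect fluid with density and pressure
\begin{equation}\label{F}
\mu=8\pi G\rho+\Lambda,\qquad P=-\mu-2F,\qquad
F(\mu,h)=4\pi G\,f\Big(\frac{\mu-\Lambda}{8\pi G}\Big).
\end{equation}
Let $H=\frac13\,\mathrm{div}\,u$ and $U=\nabla_uu$. Let a dot be the derivative along $u$, and $D$ the derivative orthogonal to $u$. The Bianchi identity gives
\begin{equation}\label{cons}
\dot\mu=6HF,\qquad 2FU=DP .
\end{equation}

In a flat FLRW universe with $h=H$ these equations reduce to
\begin{equation}\label{bg}
\mu=3H^2,\qquad \dot H=F(3H^2,H).
\end{equation}
At the fixed point $G_k=g_*/k^2$ and $\Lambda_k=\lambda_*k^2$. With $\Omega=\epsilon\lambda_*/3$ we obtain
\begin{equation}
\rho=\frac{3\epsilon(1-\Omega)}{8\pi g_*}H^4,\qquad \dot\rho+6(1-\Omega)H(\rho+p)=0 .
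\end{equation}
The continuity equation in the arXiv version of \cite{TK} differs from this one, because the factor $\rho$ multiplying $\dot G$ is missing in its Eq.~(2.7). The Type IV singularities found there at $\rho=1/2$ come from the resulting factor $1-2\rho$. By \eqref{bg}, no singularity can occur at a positive value of $H$ where $F$ is smooth. Equation \eqref{bg} also shows that $H$ grows only when $f>0$, and we assume this sign throughout.

Outside FLRW one has to say how $h$ is tied to $H$. We consider two prescriptions.
\begin{itemize}
\item The \emph{instantaneous cutoff} is $h=H$. The pressure then depends on $\mathrm{div}\,u$, as in Eckart's theory of bulk viscosity. Such theories have well known pathologies away from the rest frame \cite{HL}, so we use this prescription only for linear scalar perturbations.
\item The \emph{relaxed cutoff} obeys
\begin{equation}\label{relax}
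\dot h=F+r\,(H-h),\qquad r=b\,(h+F/h),
\end{equation}
with a constant $b>0$. On the background, $r$ is $b$ times the rate $d\ln(aH)/dt$. The instantaneous cutoff is the formal limit $b\to\infty$.
\end{itemize}
In a flat FLRW universe \eqref{relax} reads $(h-H)\dot{}=-r(h-H)$. Hence \eqref{bg} is an exact solution for every $b$, and neither prescription changes the singularities whose stability we study.

Three functions of $(\mu,h)$ control the perturbations:
\begin{equation}\label{c}
c_0^2=P_\mu=-1-f'(\rho),\qquad \nu=-\frac{F_h}{F},\qquad c^2=c_0^2+\frac{r\nu}{3},
\end{equation}
where the subscripts $\mu$ and $h$ denote partial derivatives. From \eqref{F},
\begin{equation}\label{nu}
\nu=-\frac{G_h}{G}+\frac{3h\,\Theta f'}{F},\qquad \Theta=\frac{\Lambda_h+8\pi\rho\,G_h}{6h}.
\end{equation}
In general relativity $\nu=0$. On a fixed point background $\Theta=2\Omega-1$.

The relaxed system is locally well posed where $c^2>0$. To see this, choose locally a function $\chi(\mu,h)$ with $6F\chi_\mu+r\chi_h=0$ and $d\chi\ne0$. Since $6FP_\mu+rP_h=6Fc^2\neq0$, we can use $(P,\chi)$ as state variables. Equations \eqref{cons} and \eqref{relax} become
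\[
\dot P-2Fc^2\,\mathrm{div}\,u=S_1(P,\chi),\qquad 2FU-DP=0,\qquad \dot\chi=S_2(P,\chi).
\]
After the substitution $P\to-P$, the principal part is that of the relativistic Euler equations with enthalpy density $2F$ and sound speed $c$. The usual reduction in wave coordinates therefore applies \cite{CB}; see also \cite{BDN}. It gives a symmetric hyperbolic system on slices which are spacelike for both the light cone and the sound cone, and \eqref{cons} propagates the constraints. This yields local existence, geometric uniqueness, and continuous dependence on the data in Sobolev norms over compact time intervals \cite{Kato}.

We take the spatial manifold to be the torus $\mathbb T^3$. Since $\mu+P\neq0$, the implicit function theorem solves the constraints for $\mu$ and $u$ near FLRW data. Thus the metric, the second fundamental form and $h$ can be perturbed freely. We write $\|\cdot\|_N$ for the Sobolev norm with $N$ derivatives in $L^2(\mathbb T^3)$.

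\section{Stable singularity formation for two forms of the equation of state}

In this section the cutoff obeys \eqref{relax}. We first derive equations which hold for every solution.

Let $e_0=u$, and let $e_a$, $a=1,2,3$, complete it to a Fermi transported orthonormal frame. Define
\[
\nabla_{e_a}e_0=K_{ab}e_b,\qquad \nabla_{e_a}e_b=\Gamma_{abc}e_c+K_{ab}e_0,\qquad K_{ab}=H\delta_{ab}+\sigma_{ab}+\omega_{ab},
\]
where $\sigma$ is the shear and $\omega$ the vorticity. Let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor. For any scalar $\phi$,
\begin{equation}\label{comm}
[e_0,e_a]\phi=U_a\dot\phi-K_{ab}e_b\phi,\qquad (D_aD_b-D_bD_a)\phi=2\omega_{ab}\dot\phi .
\end{equation}
Introduce
\[
X_a=\frac{e_a\mu}{6F},\qquad Y_a=e_ah,\qquad Z_a=Y_a-rX_a,\qquad J=3H+\frac{\dot F}{F}.
\]
The second equation in \eqref{cons} can then be written in three ways:
\begin{equation}\label{U}
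U_a=-3X_a-e_a\ln F=3c_0^2X_a+\nu Y_a=3c^2X_a+\nu Z_a .
\end{equation}
Applying \eqref{comm} to $\mu$, $h$ and $\ln F$, and using the first form of \eqref{U}, we get
\begin{align}
\dot X_a&=e_aH-JX_a-K_{ab}X_b,\label{X0}\\
\dot Y_a&=-3FX_a+r(e_aH-Y_a)+(H-h)(e_ar+rU_a)-K_{ab}Y_b,\label{Y0}\\
D_aU_b&=D_bU_a-2J\omega_{ab}-3(U_aX_b-U_bX_a).\label{curl}
\end{align}
The Ricci identity for $u$ gives
\begin{align}
\dot K_{ab}&=D_aU_b+U_aU_b-K_{ac}K_{cb}-E_{ab}+(\mu/3+F)\delta_{ab},\label{K0}\\
3e_aH&=D_bK_{ab}+2\omega_{ab}U_b .\label{mom}
\end{align}
We insert \eqref{curl} in \eqref{K0} and \eqref{mom} in \eqref{X0}. In the equation for $Z$, obtained from \eqref{X0} and \eqref{Y0}, the terms $e_aH$ cancel. We add the Ricci identity for $e_b$ and the Bianchi equations of a perfect fluid \cite{EvE}. The result is
\begin{equation}\label{sys}
\begin{aligned}
\dot K_{ab}&=D_bU_a-2J\omega_{ab}-3(U_aX_b-U_bX_a)+U_aU_b\\
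&\qquad-K_{ac}K_{cb}-E_{ab}+(\mu/3+F)\delta_{ab},\\
\dot X_a&=\tfrac13D_bK_{ab}+\tfrac23\omega_{ab}U_b-JX_a-K_{ab}X_b,\\
\dot Z_a&=3(rh-F)X_a-rY_a-K_{ab}Z_b+r\big[(H-h)e_a-X_ae_0\big]\ln(r/F),\\
\dot\Gamma_{abc}&=-K_{ad}\Gamma_{dbc}+U_bK_{ac}-U_cK_{ab}+(*B)_{abc},\\
\dot E&=\mathrm{curl}\,B-3HE+F\sigma+(\sigma,\omega)*E+U*B,\\
\dot B&=-\mathrm{curl}\,E-3HB+(\sigma,\omega)*B+U*E,\\
\dot e_a^{\,i}&=-K_{ab}e_b^{\,i}.
\end{aligned}
\end{equation}
Here $(\mathrm{curl}\,B)_{ab}=\varepsilon_{cd(a}D_{|c|}B_{b)d}$. A star denotes a linear or bilinear expression with constant coefficients, whose values will not matter. Finally $e_a^{\,i}=e_ax^i$, where the coordinates $x^i$ are constant along the flow lines. First derivatives of any function of $(\mu,h)$ are algebraic in the unknowns, by \eqref{cons}, \eqref{relax} and the definitions of $X$ and $Y$.

For each equation of state we will choose a time function $\tau(\mu,h)$ which tends to infinity at the singularity. In the coordinates $(\tau,x^i)$ we have $e_0=m\,\partial_\tau$ with $m=\dot\tau$, and a prime on an unknown will mean $\partial_\tau$. We will also choose a weight $\kappa(\tau)\ge1$ comparable to $c$, and rescaled unknowns $w$, marked by hats. Put
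\[
\partial_a^\sharp=\frac{\kappa}{m}\,e_a=v_a^0\partial_\tau+v_a^i\partial_i .
\]
In both cases \eqref{relax} and \eqref{sys} will take the form
\begin{equation}\label{abs}
w'=M^a(\tau,w)\,\partial^\sharp_aw+V(\tau,w),
\end{equation}
in which the only terms containing $\partial^\sharp$ are
\begin{equation}\label{princ}
\begin{aligned}
\hat K_{ab}'&=3\hat c^2\partial_b^\sharp\hat X_a+\hat\nu\,\partial_b^\sharp\hat Z_a+\cdots,&\qquad
\hat X_a'&=\tfrac13\partial_b^\sharp\hat K_{ab}+\cdots,\\
\hat E'&=\kappa^{-1}\mathrm{curl}^\sharp\hat B+\cdots,&
\hat B'&=-\kappa^{-1}\mathrm{curl}^\sharp\hat E+\cdots .
\end{aligned}
\end{equation}
If $\hat c^2>0$, the matrices $M^a$ are symmetric with respect to the positive quadratic form
\begin{equation}\label{S}
|\hat K|^2+\hat c^{-2}\,|3\hat c^2\hat X+\hat\nu\hat Z|^2+|\hat Z|^2+(\text{squares of the other unknowns}).
\end{equation}
The following lemma is proved in Appendix A.

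\begin{lemma}
Split the unknown in \eqref{abs} as $w=(y,z)$, where $y$ may be absent. Suppose that $M^a$, $v$ and $V$ are functions of $(\tau,w)$, bounded with all derivatives for large $\tau$ and small $w$. Assume also that
\begin{itemize}
\item[(i)] the $SM^a$ are symmetric for a uniformly positive symmetric matrix $S(\tau,w)$ obeying the same bounds;
\item[(ii)] $v=O(|z|)$, and the $y$ component of $V$ is $O(|z|+e^{-\tau})$;
\item[(iii)] the $z$ component of $V$ is $\mathcal Lz+o(|z|)+O(e^{-\tau})$ as $(\tau,w)\to(\infty,0)$, where $\mathcal L$ is a constant matrix whose eigenvalues have negative real parts.
\end{itemize}
Then there are $N$, $s>0$ and $C_1$ with the following property. If $w$ is a smooth solution on $[\tau_0,\tau_1)\times\mathbb T^3$ and $d=\|w(\tau_0)\|_N+e^{-\tau_0}$ is small enough, independently of $\tau_1$, then
\[
\|w\|_{C^1(\mathbb T^3)}\le C_1d,\qquad |z|+|w'|\le C_1d\,e^{-s(\tau-\tau_0)} .
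\]
If $\tau_1<\infty$, then $w$ extends smoothly to $\tau=\tau_1$.
\end{lemma}

Suppose that the lemma applies, that $m>0$ for small $w$, and that $w\to0$ on the FLRW solution. Then all nearby solutions reach $\tau=\infty$, by the following continuation argument. Fix an initial time after which $c^2>0$ on the background, and then a large $\tau_0$. By continuous dependence, smooth data close enough to the background in a high Sobolev norm develop a level set $\tau=\tau_0$ on which $d$ is small.

Suppose the solution existed in our coordinates only up to a maximal $\tau_1<\infty$. By the lemma, $w$ extends smoothly to $\tau_1$. The matrix $e_a^{\,i}$ remains invertible, because it solves a linear equation with bounded coefficients. So the metric and the fluid extend too. The slice $\tau=\tau_1$ is spacelike for both cones, since $\max(1,c)\,|e_a\tau|/m=O(|v^0|)$ is small. Local existence continues the solution beyond this slice, and the coordinates and frame continue along the flow lines. This contradicts maximality.

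It remains to verify the hypotheses for each equation of state.

\subsection{$f(\rho)\simeq A\rho^\alpha$}

We make the following assumptions.
\begin{itemize}
\item As $k\to\infty$, $k^2G_k\to g_*>0$ and $\Lambda_k/k^2\to\lambda_*$, with $\Omega<1$. All derivatives of these two functions with respect to $\ln k$ tend to zero. The last condition is automatic for a trajectory of a smooth autonomous flow which converges to a fixed point, including a spiralling one.
\item As $\rho\to\infty$, $f/\rho^\alpha\to A>0$ with $\alpha>0$, and all derivatives of this ratio with respect to $\ln\rho$ tend to zero.
\end{itemize}
Put $\beta=4\alpha-2$. By \eqref{F}, as $L\to\infty$,
\begin{equation}\label{Phi}
L^{-\beta}F(L^2x,Ly)\longrightarrow\Phi(x,y)=\text{const}\cdot y^{2\alpha-2}(x-3\Omega y^2)^\alpha
\end{equation}
with all derivatives near $(x,y)=(3,1)$. The derivatives in $\ln L$ tend to zero, because $L\partial_L$ acts on the left side as $2x\partial_x+y\partial_y-\beta$, which annihilates $\Phi$. On the background $H\nu\to2\Delta$, where
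\begin{equation}\label{Delta}
\Delta=-\tfrac12\,\partial_y\ln\Phi(3,1)=1-\alpha\,\frac{1-2\Omega}{1-\Omega}.
\end{equation}

Define
\[
L=\sqrt{\mu/3},\quad \bar F=F(3L^2,L),\quad \kappa^2=1+\frac{\bar F}{L^2},\quad q=1-\kappa^{-2},\quad d\tau=\frac{dL}{qL}.
\]
On the background $L=H$ and $\tau=\ln(aH)+\text{const}$. We rescale by
\begin{gather*}
K_{ab}=L(\delta_{ab}+\hat K_{ab}),\qquad h=L(1+\hat h),\qquad X=L\hat X/\kappa,\qquad Z=\kappa L^2\hat Z,\\
\Gamma=L\hat\Gamma,\qquad (E,B)=L^2(\hat E,\hat B),\qquad e_a^{\,i}=L\hat e_a^{\,i},
\end{gather*}
and write $\hat K_{ab}=\hat H\delta_{ab}+\hat\sigma_{ab}+\hat\omega_{ab}$. All these unknowns are placed in $z$. On the background they vanish, except for $\hat e_a^{\,i}=\delta_a^i/(aH)$, which tends to zero.

Call a function of $(\tau,w)$ \emph{regular} if, as $\tau\to\infty$, it converges with all derivatives to a function of $w$ alone, uniformly for small $w$. By \eqref{Phi}, the functions $q$, $\kappa^{-1}$ and
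\[
j=\frac{d\ln\kappa}{d\tau}=\frac{q^2}{2}\Big(\frac{d\ln\bar F}{d\ln L}-2\Big)
\]
are regular. So are the functions of $(\tau,\hat h)$ defined by
\[
F=q\kappa^2L^2\hat F,\qquad r=\kappa^2L\hat r,\qquad \nu=\hat\nu/L,\qquad c^2=\kappa^2\hat c^2 .
\]
At $\hat h=0$ we have $\hat F=1$ and $\hat r=b$. The limit of $j$ is $\max(2\alpha-2,0)$. With $F_*=\Phi(3,1)$, the limit of $q$ is
\[
q_*=0\quad(\alpha<1),\qquad q_*=\frac{F_*}{1+F_*}\quad(\alpha=1),\qquad q_*=1\quad(\alpha>1).
\]
For $\Delta\ne0$, equation \eqref{c} gives at $\hat h=0$
\begin{equation}\label{b0}
\hat c^2\to\frac{2\Delta}{3}(b-b_0),\qquad b_0=\frac1\Delta\Big[\frac32(1-q_*)+\frac{\alpha q_*}{1-\Omega}\Big].
\end{equation}
We assume $\Delta>0$ and $b>b_0$. Then \eqref{S} gives hypothesis (i).

From the definitions,
\begin{gather*}
m=\kappa^2L(1+\hat H)\hat F,\qquad e_a\tau=\kappa L\hat F\hat X_a,\\
Y=\kappa L^2(\hat Z+\hat r\hat X),\qquad U=\kappa L(3\hat c^2\hat X+\hat\nu\hat Z).
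\end{gather*}
Therefore $v_a^0=\hat X_a/(1+\hat H)$ and $v_a^i=\hat e_a^{\,i}/[\kappa(1+\hat H)\hat F]$, which gives (ii).

Now let $\psi$ be a regular function of $(\tau,\hat h)$, or one of $\ln L$, $\ln\kappa$, $\ln F$, $\ln r$. The same formulas and \eqref{relax} show that $e_0\psi$ is $\kappa^2L$ times a regular function. They also show that $e_a\psi$ is $\kappa L$ times a regular function which is linear in $(\hat X,\hat Z)$. To reach the form \eqref{abs}, we divide each equation by $m$ times the weight of its unknown. The derivative terms become \eqref{princ}. Every other term is a regular function times the size in the following table, where $e$ stands for a spatial frame derivative.
\begin{center}
\small
\begin{tabular}{c|c|l|l}
 & divisor & terms of that size & smaller terms\\\hline
$h$ & $\kappa^2L^2$ & $F$, $r(H-h)$ & \\
$K$ & $\kappa^2L^2$ & $F$, $J\omega$, $UU$, $\kappa^2Xe\psi$, $Ze\psi/L$ & $\Gamma U$: $\kappa L^2$; the rest: $L^2$\\
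$X$ & $\kappa L^2$ & $K\,e\ln L$, $\omega U$, $JX$ & $\Gamma K$: $L^2$; $KX$: $L^2/\kappa$\\
$Z$ & $\kappa^3L^3$ & $rY$, $r(H-h)e\psi$, $rXe_0\psi$ & the rest: $\kappa L^3$\\
$\Gamma$, $e_a^{\,i}$ & $\kappa^2L^2$ & & $UK$: $\kappa L^2$; the rest: $L^2$\\
$E$, $B$ & $\kappa^2L^3$ & $F\sigma$ & with $U$ or $e\ln L$: $\kappa L^3$; the rest: $L^3$
\end{tabular}
\end{center}
Hence $M^a$, $v$ and $V$ are regular.

We have $V(\tau,0)=0$. For example, if only $\hat H$ and $\hat h$ are nonzero, the corresponding components of $V$ are
\[
-q(1+\hat H)+\frac{q\hat F+(1-q)[1-(1+\hat H)^2]}{(1+\hat H)\hat F},\qquad
-q(1+\hat h)+\frac{q\hat F+\hat r(\hat H-\hat h)}{(1+\hat H)\hat F}.
\]
We now linearize $V$ at $w=0$ and let $\tau\to\infty$. In the next display $q$ and $j$ stand for their limits, and $\hat J=3(1-q)+\beta q$ is the limit of $J/m$. The system $z'=\mathcal Lz$ is
\begin{equation}\label{lin}
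\begin{aligned}
\hat H'&=-2\hat H,& \hat h'&=-(b+q)\hat h+(b-q)\hat H,\\
\hat X'&=-(1-q/3+\hat J-j)\hat X,& \hat Z'&=-(1+q+b+j)\hat Z+[\hat X],\\
\hat\sigma'&=-(2-q)\hat\sigma-(1-q)\hat E,\quad& \hat E'&=-(3-q)\hat E+q\hat\sigma,\\
\hat\omega'&=-(2-q+2\hat J)\hat\omega,& \hat B'&=-(3-q)\hat B,\\
\hat e'&=-\hat e,& \hat\Gamma'&=-\hat\Gamma+[\hat X,\hat Z,\hat B],
\end{aligned}
\end{equation}
where square brackets denote linear combinations with constant coefficients. This system is block triangular. The $(\hat\sigma,\hat E)$ block has eigenvalues $-2$ and $-(3-2q)$. The remaining diagonal entries are negative, since $0\le q\le1$ and $\hat J\ge j\ge0$. This proves (iii).

Nearby solutions therefore reach $\tau=\infty$, with $w=O(e^{-s\tau})=O(L^{-s})$. The scalar curvature $R=4\mu+6F$ diverges uniformly. Along a flow line, let $t$ be proper time and let the local scale factor $\ell$ obey $\dot\ell=H\ell$. Since $\dot L=HF/L$,
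\[
dt=(1+o(1))\frac{dL}{F_*L^\beta},\qquad d\ln\ell=(1+o(1))\frac{dL}{F_*L^{\beta-1}}.
\]
Along any future directed timelike curve, $\tau$ increases at a rate of at least $m/2$ per unit proper time, because $|e_a\tau|/m$ is small. So all such curves have finite length when $\beta>1$. We have proved the following.

\begin{theorem}
Under the assumptions of this subsection, suppose that
\[
\alpha(1-2\Omega)<1-\Omega\qquad\text{and}\qquad b>b_0 .
\]
Take the expanding solution \eqref{bg} at a time when $H$ is sufficiently large. There is a Sobolev neighbourhood of its initial data on $\mathbb T^3$ such that all smooth data in it, with no symmetry assumed, have a future development in which $\rho$, $-p$, $H$ and $R$ tend to infinity uniformly. For some $s>0$,
\[
\frac{|h-H|+|\sigma|+|\omega|}{H}+\frac{|E|+|B|}{H^2}=O(H^{-s}).
\]
The end state is as follows.
\begin{itemize}
\item If $\alpha>1$, every flow line ends at finite proper time with finite $\ell$ (Type III).
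\item If $3/4<\alpha\le1$, every flow line ends at finite proper time with $\ell\to\infty$ (Type I).
\item If $\alpha\le3/4$, the divergence takes infinite proper time along every flow line.
\end{itemize}
For $\alpha>3/4$, every timelike geodesic is future incomplete and the metric has no future $C^2$ extension. Moreover $H\sim[(4\alpha-3)F_*T]^{-1/(4\alpha-3)}$, where $T$ is the proper time remaining on the flow line.
\end{theorem}

\subsection{$f(\rho)=C(\rho_0-\rho)^{-\gamma}$}

Let $C>0$ and $\gamma>0$, and let $G>0$ and $\Lambda$ be arbitrary smooth functions of $h$. On the background $d\rho/dH=6H(1-\Theta)/(8\pi G)$. We assume that the background reaches $\rho_0$ at a finite value $H_s>0$, where $\Theta$ has a value $\Theta_s<1$. By \eqref{bg} this takes a finite time and is a Type II singularity.

In this subsection we take $\gamma>1$, and we set
\[
\vartheta=\rho_0-\rho=e^{-\tau},\quad \kappa=\vartheta^{-(\gamma+1)/2},\quad
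X=\hat X/\kappa,\quad Z=\kappa\vartheta\hat Z,\quad e_a^{\,i}=\kappa\hat e_a^{\,i}.
\]
The other unknowns have weight one, and the splitting is
\[
y=(H-H_s,\ h-H_s,\ \sigma,\ \Gamma,\ E,\ B),\qquad z=(\hat X,\ \hat Z,\ \omega,\ \hat e).
\]
Again $w\to0$ on the background. With $\varphi=4\pi CG$ we have
\[
F=\kappa^2\vartheta\varphi,\qquad \frac rF=b\Big(\frac1h+\frac{h\vartheta^\gamma}{\varphi}\Big),\qquad \nu=\frac{\hat\nu}{\vartheta},\qquad c^2=\kappa^2\hat c^2 ,
\]
and
\[
m=\frac{\dot\rho}{\vartheta}=\kappa^2\hat m,\qquad \hat m=3C\Big[H-h\Theta\Big(1+\frac rF(H-h)\Big)\Big].
\]
By \eqref{c} and \eqref{nu}, the quantities $\hat\nu$, $\hat c^2$ and $\hat m$ are smooth functions of $H$, $h$, $\vartheta$, $\vartheta^\gamma$ and $\kappa^{-1}$. The last three arguments are $O(e^{-\tau})$. As $(\tau,w)\to(\infty,0)$,
\begin{equation}\label{cII}
\hat m\to3CH_s(1-\Theta_s)>0,\qquad \hat\nu\to\frac{3\gamma CH_s\Theta_s}{\varphi(H_s)},\qquad \hat c^2\to\gamma C\,(b\Theta_s-1).
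\end{equation}
These limits hold for every $\gamma>0$. We assume $b\Theta_s>1$, which gives (i).

Up to bounded smooth factors, $Y$ and $FX$ are $\kappa\vartheta$ times linear expressions in $(\hat X,\hat Z)$. Hence $e_a\tau=e_a\rho/\vartheta$ and $U$ are $\kappa$ times such expressions. It follows that $v=O(|z|)$ and that the derivative terms are \eqref{princ}. We also have
\[
J/m=\gamma+O(\vartheta),\qquad e_a\ln(r/F)=O(\kappa\vartheta),\qquad e_0\ln(r/F)=O(\kappa^2\vartheta).
\]

We can now read off $V$.
\begin{itemize}
\item The equations for $h$, $K$, $\Gamma$, $E$ and $B$ are divided by $m\sim\kappa^2$. The only terms of size $\kappa^2$ are $J\omega$ and terms quadratic in $(\hat X,\hat Z)$, all in the equation for $K$. The others are $O(F+\kappa)=O(\kappa^2\vartheta)$.
\item The equation for $X$ is divided by $m/\kappa\sim\kappa$. The terms of that size are $JX$ and $\omega U$. The others are $O(1)$.
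\item The equation for $Z$ is divided by $m\kappa\vartheta\sim\kappa F$. All its terms are $O(\kappa F\vartheta)$.
\item The equation for $e_a^{\,i}$ is divided by $m\kappa$, and its right side is $O(\kappa)$.
\end{itemize}
All these terms are smooth in $w$ and in positive powers of $e^{-\tau}$, so the required derivative bounds hold. This gives (ii). Including the $\tau$ derivatives of the weights, the $z$ component of $V$ is
\[
-\Big(\frac{\gamma-1}{2}\hat X,\ \frac{\gamma-1}{2}\hat Z,\ 2\gamma\,\omega,\ \frac{\gamma+1}{2}\hat e\Big)+O(|z|^2+e^{-\tau}),
\]
which gives (iii).

Nearby solutions therefore reach $\tau=\infty$. The component $y$ converges uniformly, because $w'$ decays exponentially. Timelike curves have finite length, since $\int d\tau/\kappa^2$ converges. We obtain the following.

\begin{theorem}
Suppose that $\gamma>1$, $0<\Theta_s<1$ and $b>1/\Theta_s$. In the fixed point regime the last two conditions read $1/2<\Omega<1$ and $b>1/(2\Omega-1)$. Take the FLRW data at a time sufficiently close to the singularity. Then all smooth data in a Sobolev neighbourhood of these data form a Type II singularity. Every flow line ends at finite proper time, with $\rho\to\rho_0$, $p\to-\infty$ and $R\to\infty$, while $\ell$, $H$, $\sigma$, $E$ and $B$ have finite limits.
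\end{theorem}

\section{Obstructions to stable singularity formation}

We now ask what happens beyond these thresholds, and whether they depend on the relaxation law. Consider a linear scalar perturbation of \eqref{bg} with comoving wave number $n\geq1$. Let $X$, $Y$ and $W$ be the amplitudes of $X_a$, $Y_a$ and $e_aH$. They are gauge invariant because they vanish on the background. Their initial values are free, since in the comoving gauge the two scalar constraints only fix the curvature and shear potentials.

Linearizing \eqref{X0}, \eqref{Y0} and the gradient of the trace of \eqref{K0} gives
\begin{equation}\label{pert}
\begin{aligned}
\dot X&=W-(J+H)X,\\
\dot W&=-\frac{n^2}{3a^2}U-3HW-FX,\qquad U=3c_0^2X+\nu Y,\\
\dot Y&=r(W-Y)-HY-3FX .
\end{aligned}
\end{equation}
Here $r$ may be any smooth positive function of $(\mu,h)$. For the instantaneous cutoff, the last equation is replaced by $Y=W$.

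We use one elementary fact. Suppose that on a compact time interval
\[
\dot\xi=\Xi\,\mathrm{diag}(d_1,d_2,\dots)\,\xi+O(|\xi|),\qquad d_1\ge d_0>0,\quad d_i\le0\ \ (i\ge2),
\]
uniformly in a large parameter $\Xi$. While $Q=\xi_1^2-\sum_{i\ge2}\xi_i^2$ is positive, we have $|\xi|^2\le2\xi_1^2$ and so $\dot Q\ge(2\Xi d_0-O(1))\xi_1^2\ge\Xi d_0Q$. Hence some solutions grow exponentially in $\Xi$.

Suppose first that $c^2<0$ for a relaxed cutoff. We have $U=3c^2X+\nu Z$ and $\dot Z=O(|X|+|Z|)$. The variables
\[
\xi_{1,2}=\frac{|c|}{a}\,\frac{U}{3c^2}\pm\frac Wn,\qquad \xi_3=Z
\]
obey a system of the above form, with $\Xi=n$ and diagonal $(|c|/a,-|c|/a,0)$. Perturbations thus grow exponentially in $n$ over any time interval. No Sobolev estimate can hold, even with a finite loss of derivatives, and we call the problem ill posed. For our fluids $c_0^2<0$ near the singularity, so this happens for every $r$ when $\nu\le0$. It includes general relativity, where $\nu=0$ and $Y$ decouples.

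For the instantaneous cutoff with $\nu\ne0$, we use $(X,U)$ as unknowns. On compact time intervals,
\begin{equation}\label{par}
\dot X=O(|X|+|U|),\qquad \dot U=-\frac{n^2\nu}{3a^2}U+O(|X|+|U|).
\end{equation}
If $\nu<0$, the same fact with $\Xi=n^2$ shows that the problem is ill posed. If $\nu>0$, the large term is a damping term, and we can follow the modes up to the singularity.

For the fluid of Section 3.1, put $W=\kappa L^2\hat W$ and $U=\kappa L\hat U$. With $\hat J=J/m$ and all coefficients evaluated on the background,
\[
\hat X'=\hat W-(1+\hat J-j)\hat X,\qquad
\hat W'=-\frac{n^2\hat U}{3a^2\kappa^2L^2}-(3-q+j)\hat W-q(1-q)\hat X .
\]
If $\Delta>0$, the change of variables from $(\hat X,\hat W)$ to $(\hat X,\hat U)$ is bounded, as are its inverse and its $\tau$ derivative. As in \eqref{par}, the term with $n^2$ only damps $\hat U$. Solutions therefore grow at most exponentially in $\tau$, at a rate independent of $n$.

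The coefficient of $\hat U$ is $O(n^2e^{-2\tau})$. So for $\tau\ge\ln n+\text{const}$ the system is uniformly close to a constant $2\times2$ system with negative trace and positive determinant, and its solutions decay exponentially. Combining the two stages, there are $N'$ and $s>0$ such that
\begin{equation}\label{lindecay}
|(\hat X,\hat W)(\tau)|\le\text{const}\cdot n^{N'}e^{-s(\tau-\tau_0)}\,|(\hat X,\hat W)(\tau_0)| .
\end{equation}

For the fluid of Section 3.2, let $\Theta_s>0$ and allow any $\gamma>0$. Put $x=FX$ and $\tilde W=U/\nu=W+\zeta x$, where
\[
\zeta=\frac{3c_0^2}{\nu F}=-\frac{3(\vartheta^{\gamma+1}+\gamma C)}{\hat\nu\varphi}.
\]
On the background $\zeta$ is a $C^1$ function of $\vartheta$ up to $\vartheta=0$. From \eqref{pert},
\[
\dot x=FW-4Hx,\qquad \dot{\tilde W}=-\frac{n^2\nu}{3a^2}\tilde W+O\big((1+F+|\dot\zeta|)(|x|+|\tilde W|)\big).
\]
Both $F=\dot H$ and $|\dot\zeta|$ are integrable up to the singular time. Gronwall's inequality then bounds $x$ and $W$ in terms of their initial values, uniformly in $n$. Together with \eqref{Delta}, \eqref{b0} and \eqref{cII}, this proves the following.

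\begin{theorem}
Consider the backgrounds of Section 3.1 with $H$ large, and those of Section 3.2, for any $\gamma>0$, close to the singularity.
\begin{itemize}
\item If $\Delta<0$, respectively $\Theta_s<0$, the linearized problem is ill posed. This holds for the instantaneous cutoff and for every positive relaxation rate. It also holds for both fluids in general relativity.
\item If $\Delta>0$ and $b<b_0$, respectively $\Theta_s>0$ and $b<1/\Theta_s$, the linearized problem for \eqref{relax} is ill posed.
\item If $\Delta>0$, respectively $\Theta_s>0$, scalar perturbations with the instantaneous cutoff are well posed and stable up to the singularity. In the first case the rescaled perturbations decay as in \eqref{lindecay}, with a finite loss of derivatives. In the second case the gradients of $\mu$ and $H$ stay bounded, with no loss.
\end{itemize}
\end{theorem}

\section{Concluding remarks}

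We have shown that Type I, II and III singularities form from open sets of inhomogeneous data in asymptotically safe cosmology with a relaxed Hubble cutoff. The running couplings add the term $r\nu/3$ to the squared sound speed, and the sign of $\nu$ decides whether this can remove the short wave instability of the phantom fluid. For $0<\Omega<1$ and sufficiently fast relaxation the outcome is as follows.
\begin{itemize}
\item Type I singularities, $3/4<\alpha\le1$, are always stable.
\item Type III singularities are always stable if $\Omega\ge1/2$. If $\Omega<1/2$, they are stable below $\alpha_c=(1-\Omega)/(1-2\Omega)$, and the problem is ill posed above it.
\item In the fixed point regime, Type II singularities with $\gamma>1$ are stable if $\Omega>1/2$, and the problem is ill posed if $\Omega<1/2$.
\end{itemize}
For the value $\lambda_*=0.193$ used in \cite{TK} and $\epsilon=1$, we get $\alpha_c\approx1.07$, while a stable Type II singularity would need $\epsilon>3/(2\lambda_*)\approx7.8$. So the constant $\epsilon$, which has no effect on the type of the FLRW singularity, decides its stability.

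The results have limits. They concern improvement at the level of the field equations, and \eqref{relax} is one choice of covariant extension of the Hubble cutoff. For the instantaneous cutoff we have proved only linear statements. For Type I singularities the sound speed is below the speed of light when $b$ is slightly above $b_0$, but for Types II and III it diverges at the singularity, as $|dp/d\rho|$ itself does. The equality cases of the thresholds, and the nonlinear Type II problem for $\gamma\le1$, are not treated here.

\appendix
\section{Proof of Lemma 1}

In this appendix $C$ and $C_0$ denote constants which do not depend on the number of derivatives, while $C_n$ may depend on $n$.

For small $w$ the matrix $A^0=S(1-M^av_a^0)$ is symmetric and uniformly positive. Solving \eqref{abs} for $w'$ gives
\begin{equation}\label{solved}
w'=A^i\partial_iw+\tilde V ,
\end{equation}
where $A^0A^i$ is symmetric, $A^i=O(|z|)$ and $\tilde V-V=O(|z||V|)$. Thus $\tilde V$ also satisfies (ii) and (iii). We work on an interval starting at $\tau_0$ on which $\|w\|_{C^1}\le\eta$, with $\eta$ to be chosen.

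\emph{Pointwise decay.} At each point of $\mathbb T^3$,
\[
z'=\mathcal Lz+O(\eta|z|)+o(|z|)+O(e^{-\tau}).
\]
There are $s\in(0,1)$ and a Euclidean norm which the flow of $\mathcal L$ contracts at rate $2s$. For small $\eta$ and large $\tau_0$, the two middle terms reduce this rate by at most $s$. Integrating, and then using \eqref{solved}, we get
\begin{equation}\label{low}
|z|+|w'|\le Cd\,e^{-s(\tau-\tau_0)} .
\end{equation}

\emph{High derivatives.} Let $\mathcal E_n^2=\sum_{|I|\le n}\int\partial^Iw\cdot A^0\partial^Iw$. By symmetry and integration by parts,
\begin{multline*}
(\mathcal E_n^2)'=\sum_{|I|\le n}\int\Big\{\partial^Iw\cdot\big[(A^0)'-\partial_i(A^0A^i)\big]\partial^Iw\\
+2\,\partial^Iw\cdot A^0\big([\partial^I,A^i]\partial_iw+\partial^I\tilde V\big)\Big\}.
\end{multline*}
The matrix in the first line is bounded independently of $n$. The coefficients depend on position only through $w$, so for $1\le|I|\le n$ the Moser inequalities give
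\[
\big\|[\partial^I,A^i]\partial_iw\big\|_{L^2}+\big\|\partial^I\tilde V-(\partial_w\tilde V)\,\partial^Iw\big\|_{L^2}\le C_n\eta\,\|w\|_n .
\]
Also $\partial_w\tilde V$ is bounded and $|\tilde V|\le C(|w|+e^{-\tau})$. Hence
\begin{equation}\label{high}
\mathcal E_n'\le(C_0+C_n\eta)\,\mathcal E_n+C_0e^{-\tau}.
\end{equation}

\emph{Interpolation.} Choose $N$ so large that $\theta=3/(N-1)$ satisfies
\[
s_1=(1-\theta)s-\theta(C_0+1)>0 .
\]
Then decrease $\eta$ so that $C_N\eta\le1$ in \eqref{high}. With \eqref{solved} this gives $\|w'\|_{N-1}\le C_Nd\,e^{(C_0+1)(\tau-\tau_0)}$. By Sobolev embedding, interpolation and \eqref{low},
\[
\|w'\|_{C^1}\le C\|w'\|_3\le C_N\|w'\|_0^{1-\theta}\,\|w'\|_{N-1}^{\theta}\le C_Nd\,e^{-s_1(\tau-\tau_0)} .
\]
Integration gives $\|w\|_{C^1}\le C_1d$, which is less than $\eta/2$ for small $d$. By continuity, the estimates hold on all of $[\tau_0,\tau_1)$.

Finally, \eqref{high} bounds every Sobolev norm on bounded intervals, and \eqref{solved} then bounds all time derivatives. So $w$ extends smoothly to a finite $\tau_1$. \qed

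\section{An equation of state depending on the Hubble rate}

The singularities of $p=-\rho-A\rho^\alpha-A_1H^{4\alpha_1}$ were left for later study in \cite{TK}. Let $A,A_1>0$, and read $H$ in this formula as $h$. Section 3.1 and the corresponding part of Section 4 use only the convergence \eqref{Phi} to a positive homogeneous function $\Phi$, together with $c_0^2=-1-2F_\mu<0$. Both hold here, with $\beta=4\max(\alpha,\alpha_1)-2$.

Theorems 1 and 3 therefore apply, with the type of singularity fixed by $\max(\alpha,\alpha_1)$. The stability condition is $\Delta=-\frac12\partial_y\ln\Phi(3,1)>0$, and in $b_0$ the factor $\alpha/(1-\Omega)$ is replaced by $3\partial_x\ln\Phi(3,1)$.
\begin{itemize}
\item If $\alpha_1<\alpha$, then $\Phi$ is unchanged, and so are all the conclusions.
\item If $\alpha_1=\alpha$, a positive multiple of $y^{4\alpha-2}$ is added to $\Phi$. Then $\Delta$ is the average of \eqref{Delta} and $1-2\alpha$, weighted by the two contributions to $\Phi(3,1)$.
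\item If $\alpha_1>\alpha$, then $\Phi\propto y^{4\alpha_1-2}$ and $\Delta=1-2\alpha_1$. A finite time singularity needs $\alpha_1>3/4$, so the linearized problem is ill posed near every such singularity.
\end{itemize}

\end{document}
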